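\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ev[2]{\langle#1,#2\rangle}

\begin{document}

\title[A short proof of an optimal uncertainty principle]{A short proof of the optimal Beurling--H\"ormander-type uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\omega$ be a nondecreasing weight with $\omega(2t) = O(\omega(t))$ for which $\varpi(t)/t = \int_1^t \omega(s) s^{-2} \dd s$ is unbounded, and let $\varpi^*$ be the convex conjugate of $\varpi$.
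Under further regularity assumptions, Neyt recently proved that there is a threshold $\Phi \in (0,\infty)$ such that the functions $f$ with
\[
	f(x) e^{\omega(a|x|)} \in L^1(\R) \qquad \text{and} \qquad \widehat{f}(\xi) e^{\varpi^*(b|\xi|)} \in L^1(\R)
\]
are dense in $L^2(\R)$ if $ab < \Phi$ and vanish identically if $ab > \Phi$.
We give a short proof of this theorem and of its version in higher dimensions.
Existence comes from an explicit dyadic product of trigonometric polynomials, and uniqueness from one application of the Poisson inequality.
The proof does not need the further assumptions, and it shows that $\Phi \leq \pi/2$ for every weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Optimal uncertainty pairs}

Rapid decay of a nonzero function $f \in L^2(\R^d)$ limits the decay of its Fourier transform
	\[ \widehat{f}(\xi) = \int_{\R^d} f(x) e^{-i \ev{x}{\xi}} \dd x . \]
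The precise limit was found by Hardy \cite{Hardy} for Gaussian decay, by Morgan \cite{Morgan} for decay of the form $e^{-|x|^p}$ with $p > 1$, and by Sedletski\u{\i} \cite{Sedletskii} for regularly varying exponents of index $p > 1$.
For a general convex function $\omega$, with conjugate
	\[ \omega^*(t) = \sup_{s \geq 0} \, [st - \omega(s)] , \qquad t \geq 0 , \]
a theorem of Beurling, published by H\"ormander \cite{Hormander}, implies that $f e^{\omega(|\cdot|)}$ and $\widehat{f} e^{\omega^*(|\cdot|)}$ cannot both be integrable on $\R$ unless $f = 0$.

For weights of nearly linear growth, much less decay of $\widehat{f}$ already forces $f = 0$.
Neyt \cite{Neyt} showed that the right condition is obtained by conjugating, instead of $\omega$, the function
	\begin{equation}
		\label{eq:varpi}
		\varpi(t) = t \int_1^t \frac{\omega(s)}{s^2} \dd s \quad (t \geq 1) , \qquad \varpi(t) = 0 \quad (0 \leq t < 1) .
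	\end{equation}
The purpose of this paper is to give a short proof of his theorem.
We state it in the terminology of \cite[Definitions 1.1 and 4.1]{Neyt}, treating all dimensions at once.

\begin{definition}
\label{def:Pair}
Two nondecreasing functions $\omega, \eta : [0,\infty) \to [0,\infty)$ form an \emph{uncertainty pair} with \emph{threshold} $\Phi_{(\omega,\eta)} \in [0,\infty)$ if the following is true for all $d \geq 1$ and $a, b > 0$.
	\begin{itemize}
		\item[(I)] When $ab > \Phi_{(\omega,\eta)}$, the zero function is the only $f \in L^2(\R^d)$ such that, for at least one index $j \in \{1, \ldots, d\}$,
			\begin{equation}
				\label{eq:OneCoordinate}
				\int_{\R^d} |f(x)| e^{\omega(a|x_j|)} \dd x + \int_{\R^d} |\widehat{f}(\xi)| e^{\eta(b|\xi_j|)} \dd \xi < \infty .
			\end{equation}
		\item[(II)] When $ab < \Phi_{(\omega,\eta)}$, the functions $f \in L^2(\R^d)$ with
			\begin{equation}
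				\label{eq:AllCoordinates}
				\int_{\R^d} |f(x)| e^{\sum_{j=1}^d \omega(a|x_j|)} \dd x + \int_{\R^d} |\widehat{f}(\xi)| e^{\sum_{j=1}^d \eta(b|\xi_j|)} \dd \xi < \infty
			\end{equation}
		make up a dense subspace of $L^2(\R^d)$.
	\end{itemize}
A pair with positive threshold is said to be \emph{optimal}.
\end{definition}

We say that $\omega$ is \emph{upper moderate} if $\omega(2t) = O(\omega(t))$ as $t \to \infty$, and \emph{quasianalytic} if $\int_1^\infty \omega(s) s^{-2} \dd s = \infty$.

\begin{theorem}
\label{t:Main}
Let $\omega : [0,\infty) \to [0,\infty)$ be nondecreasing, upper moderate, and quasianalytic.
Then $(\omega, \varpi^*)$ is an uncertainty pair and
	\[ 0 < \Phi_{(\omega,\varpi^*)} \leq \frac{\pi}{2} . \]
\end{theorem}

This contains \cite[Theorems 1.2 and 4.2]{Neyt}, where it is also assumed that $t \mapsto \omega(e^t)$ is convex and that $\omega$ satisfies a lower doubling condition.
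The general upper bounds for $\Phi_{(\omega,\varpi^*)}$ in \cite[Theorem 4.7]{Neyt} depend on $\omega$ and are at least $\pi$.
The constant $\pi/2$ cannot be lowered, since it is attained by the convex regularly varying weights of index $1$ \cite[Theorem 4.8]{Neyt}.

The same argument decides when the Beurling--H\"ormander principle itself is optimal.

\begin{corollary}
\label{c:BH}
Let $\omega : [0,\infty) \to [0,\infty)$ be nondecreasing and upper moderate, with $\omega(0) = 0$ and $t = o(\omega(t))$.
Then $(\omega,\omega^*)$ is an uncertainty pair, and it is optimal if and only if $\varpi(t) = O(\omega(t))$ as $t \to \infty$.
\end{corollary}

If $\omega$ is also regularly varying of index $p \geq 1$, then $\omega(t)/\varpi(t) \to p - 1$ by Karamata's theorem \cite[Theorem 1.5.11]{BGT}.
The criterion then reads $p > 1$, which is \cite[Theorem 1.3]{Neyt}.

\subsection{Proof strategy and relation to earlier work}

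The positivity of the threshold rests on the existence of a nonzero entire function that decays like $e^{-\omega(|x|)}$ and grows at most like $e^{\varpi(B|y|)}$ for some $B$, where $z = x + iy$.
Existence problems of this type were studied by Gel'fand and Shilov \cite{GS}, Babenko \cite{Babenko}, and Katznelson and Mandelbrojt \cite{KM}.
Infinite products of dilates of one function are a classical tool for them; see Ingham \cite{Ingham} and Mandelbrojt \cite{Mandelbrojt}.

The closest construction to ours is that of \cite[Propositions 3.12 and 3.14]{Neyt}.
There, the function being dilated is a polynomial in the Fourier transform of a bump function, and the dilations are read off from $t \omega'(t)$.
That function is estimated by means of a theorem of Duffin and Schaeffer and a comparison with $1 - \sin^{2n} z$.
The product is then bounded separately on the real axis and on horizontal lines, and the two bounds are merged by Hirschman's interpolation inequality.

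We borrow the function $1 - \sin^{2n} z$ from \cite[Lemma 3.15]{Neyt}, but make it the factor itself.
Up to a factor that ensures integrability, our function is
	\[ \prod_{k=0}^\infty \left(1 - \sin^{2n}(2^{-k} z)\right)^{N_k} , \qquad N_k = 2 \cdot 9^n \lfloor \omega(2^k) \rfloor . \]
The factors are periodic and so do not decay.
This does no harm: at a given $x$, the single factor with $2^k \approx |x|$ supplies all the decay that is needed.
One elementary inequality (Lemma \ref{l:Factor}) bounds each factor in $x$ and $y$ together.
Summing it over $k$ gives the required estimate, with no interpolation and no regularity theory for the weight.

For the finiteness of the threshold, \cite{Neyt} converts the integral conditions into pointwise bounds by a parametrix and interpolation, and then applies Carleman's formula.
We work with the integral conditions directly, by cutting off $\widehat{f}$ and applying the Poisson inequality in a half-plane.
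Approximating by functions of exponential type in this way is Beurling's approach to quasianalyticity; see \cite[Chapter VII]{Koosis}.
Related uniqueness theorems are due to Hirschman \cite{Hirschman}, and the constant $\pi/2$ appears, for pointwise bounds on entire functions, in \cite[Proposition 3.5]{Neyt}.
The contour shift in Section \ref{sec:Uncertainty} is standard.
The reduction to one function of one variable (Lemma \ref{l:Threshold}) follows \cite[Lemma 4.4]{Neyt}, whose slicing argument goes back to \cite{BR}.

No result of \cite{Neyt} is used in our proofs.
That paper also contains explicit lower bounds for the threshold, exact values for regularly varying weights, and applications to Gelfand--Shilov spaces, which we do not reprove.
Our Theorem \ref{t:Entire} does provide the entire function on which those applications depend.

Section \ref{sec:Weights} lists a few properties of $\varpi$, Section \ref{sec:Entire} contains the construction, and Section \ref{sec:Uncertainty} contains the uniqueness argument and the proofs of Theorem \ref{t:Main} and Corollary \ref{c:BH}.
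Constants implied by $\lesssim$ and $O(\cdot)$ may depend on the weights but not on the variables.

\section{Weight functions}
\label{sec:Weights}

From now on, $\omega : [0,\infty) \to [0,\infty)$ is nondecreasing and quasianalytic.
Besides $\varpi$, we will use the logarithmic integral of the truncated weight,
	\begin{equation}
		\label{eq:tau}
		\tau(R) = \int_1^\infty \frac{\omega(\min\{s, R\})}{s^2} \dd s = \frac{\varpi(R) + \omega(R)}{R} , \qquad R \geq 1 .
	\end{equation}
It tends to infinity with $R$.

\begin{lemma}
\label{l:Weights}
The following statements hold.
	\begin{itemize}
		\item[$(i)$] $t = o(\varpi(t))$, and $\lambda \varpi(t) \leq \varpi(\lambda t)$ for $\lambda \geq 1$ and $t \geq 0$.
		\item[$(ii)$] $\omega(t) \leq \varpi(2t)$ for $t \geq 1$.
		\item[$(iii)$] $\varpi^*$ is finite, nonnegative, and nondecreasing. Moreover, $t = o(\varpi^*(t))$, and $\varpi^*(2t) \geq \varpi^*(t) + t$ for $t \geq 0$.
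		\item[$(iv)$] $\varpi^*(\tau(R)) \geq \omega(R)$ for $R \geq 1$.
	\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The function $\varpi(t)/t$ is nondecreasing and unbounded.

$(ii)$ We have $\varpi(2t) \geq 2t \, \omega(t) \int_t^{2t} s^{-2} \dd s = \omega(t)$.

$(iii)$ Finiteness follows from $(i)$, and monotonicity is clear.
The inequality $\varpi^*(t) \geq st - \varpi(s)$ holds for every $s \geq 0$.
It gives $t = o(\varpi^*(t))$ and, for $s = 1$, also $\varpi^*(t) \geq t$.
As $\varpi \geq 0$, we get $\varpi^*(2t) \geq 2\varpi^*(t) \geq \varpi^*(t) + t$.

$(iv)$ By \eqref{eq:tau}, $\varpi^*(\tau(R)) \geq R \tau(R) - \varpi(R) = \omega(R)$.
\end{proof}

\section{An entire function with bounds of Paley--Wiener type}
\label{sec:Entire}

In this section we prove the existence result behind Theorem \ref{t:Main}.

\begin{theorem}
\label{t:Entire}
If $\omega$ is upper moderate, there are an entire function $F$ with $F(0) = 1$ and a constant $B > 0$ such that
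	\begin{equation}
		\label{eq:Entire}
		|F(z)| \lesssim \frac{1}{1 + x^2} \exp\left[ \varpi(B|y|) - \omega(|x|) \right] , \qquad z = x + iy \in \C .
	\end{equation}
\end{theorem}

We first estimate a single factor of the product.

\begin{lemma}
\label{l:Factor}
For each integer $n \geq 1$ there is $C_n > 0$ such that
	\[ \log |1 - \sin^{2n} z| \leq C_n \min\{ |y|, |y|^{2n} \} - \frac12 \sin^{2n} x , \qquad z = x + iy \in \C . \]
\end{lemma}

\begin{proof}
Recall that $|\sin z|$ and $|\cos z|$ are at most $\cosh y \leq e^{|y|}$.
If $|y| \geq 1$, the left-hand side is therefore at most $\log 2 + 2n|y| \leq (2n+2)|y| - \frac12$, which suffices.

Let $|y| \leq 1$, and put $s = |\sin x|$ and $r = |\sin z - \sin x|$.
Then $r \leq |y| \cosh 1 \leq 2|y|$.
Define $\delta > 0$ by $(1 + \delta)^{2n} = 3/2$.
The binomial theorem gives
	\[ |\sin^{2n} z - \sin^{2n} x| \leq (s + r)^{2n} - s^{2n} \leq \frac12 s^{2n} + (1 + \delta^{-1})^{2n} r^{2n} , \]
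where the first term on the right covers the case $r \leq \delta s$ and the second the case $r > \delta s$.
Since $|1 - \sin^{2n} x| = 1 - s^{2n}$, it follows that
	\[ |1 - \sin^{2n} z| \leq 1 - \frac12 s^{2n} + (2 + 2\delta^{-1})^{2n} |y|^{2n} . \]
Now use $\log u \leq u - 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Entire}]
Take $D, t_0 \geq 1$ with $\omega(2t) \leq D \omega(t)$ for $t \geq t_0$, and an integer $n$ with $4^n \geq 2D$.
Put $m = 2 \cdot 9^n$ and
	\[ G(z) = \prod_{k=0}^\infty \left(1 - \sin^{2n}(2^{-k} z)\right)^{N_k} , \qquad N_k = m \lfloor \omega(2^k) \rfloor . \]
We have $N_k = O(D^k)$, while $\sin^{2n}(2^{-k} z) = O(4^{-nk})$ uniformly on compact sets.
Hence the product converges locally uniformly, $G$ is entire, and $G(0) = 1$.
Applying Lemma \ref{l:Factor} to each factor, we obtain
	\begin{equation}
		\label{eq:Sum}
		\log |G(x + iy)| \leq m C_n S(|y|) - T(x) ,
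	\end{equation}
where
	\[ S(t) = \sum_{k=0}^\infty \omega(2^k) \min\left\{ \frac{t}{2^k} , \left(\frac{t}{2^k}\right)^{2n} \right\} , \qquad T(x) = \frac12 \sum_{k=0}^\infty N_k \sin^{2n}(2^{-k} x) . \]

To bound $T$ from below, we keep one term.
If $|x| \geq 1/2$, choose $k \geq 0$ with $1/2 \leq 2^{-k}|x| < 1$.
Then $|\sin(2^{-k} x)| \geq \sin(1/2) > 1/3$, so that $T(x) \geq \lfloor \omega(2^k) \rfloor \geq \omega(|x|) - 1$.
As $T \geq 0$ everywhere,
	\begin{equation}
		\label{eq:T}
		T(x) \geq \omega(|x|) - O(1) , \qquad x \in \R .
	\end{equation}

To bound $S$ from above, let $t \geq t_0$ and choose the integer $K \geq 1$ with $t < 2^K \leq 2t$.
The terms with $k < K$ contribute at most
	\[ t \sum_{k=0}^{K-1} \frac{\omega(2^k)}{2^k} \leq 2t \sum_{k=0}^{K-1} \int_{2^k}^{2^{k+1}} \frac{\omega(s)}{s^2} \dd s \leq \varpi(2t) . \]
By Lemma \ref{l:Weights}$(ii)$, the terms with $k = K + j$, $j \geq 0$, contribute at most
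	\[ \sum_{j=0}^\infty \frac{\omega(2^{j+1} t)}{4^{nj}} \leq D \omega(t) \sum_{j=0}^\infty \left(\frac{D}{4^n}\right)^j \leq 2D \varpi(2t) . \]
As $S$ is nondecreasing,
	\begin{equation}
		\label{eq:S}
		S(t) \leq (2D + 1) \varpi(2t) + O(1) , \qquad t \geq 0 .
	\end{equation}

Finally, set $F(z) = G(z) (\sin z / z)^2$.
By Lemma \ref{l:Weights}$(i)$,
	\[ \left| \frac{\sin z}{z} \right|^2 \lesssim \frac{e^{2|y|}}{1 + x^2} \lesssim \frac{e^{\varpi(2|y|)}}{1 + x^2} . \]
Together with \eqref{eq:Sum}--\eqref{eq:S}, this yields $(1 + x^2)|F(z)| \lesssim \exp[L \varpi(2|y|) - \omega(|x|)]$ for $L = m C_n (2D + 1) + 1$.
By Lemma \ref{l:Weights}$(i)$ again, \eqref{eq:Entire} holds with $B = 2L$.
\end{proof}

\section{The optimal uncertainty principle}
\label{sec:Uncertainty}

\subsection{Uniqueness}

We use the Poisson inequality \cite[Chapter II, Theorem 4.1]{Garnett} in the following form.
If $H$ is bounded and continuous on the closed upper half-plane and holomorphic in its interior, then, for $y > 0$,
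	\begin{equation}
		\label{eq:Poisson}
		\log |H(iy)| \leq \int_\R \log |H(x)| \, P_y(x) \dd x , \qquad P_y(x) = \frac{y}{\pi (x^2 + y^2)} .
	\end{equation}
Note that $P_y$ is a probability density bounded by $1/(\pi y)$.

\begin{proposition}
\label{p:Uniqueness}
Let $\eta : [0,\infty) \to [0,\infty)$ be nondecreasing with $t = o(\eta(t))$.
Suppose that, for some $0 < c < 2/\pi$, there are arbitrarily large $R$ with
	\begin{equation}
		\label{eq:Criterion}
		\eta(c \tau(R)) \geq \omega(R) .
	\end{equation}
If $f \in L^2(\R)$ and both integrals
	\[ J_1 = \int_\R |f(x)| e^{\omega(|x|)} \dd x , \qquad J_2 = \int_\R |\widehat{f}(\xi)| e^{\eta(|\xi|)} \dd \xi \]
are finite, then $f = 0$.
\end{proposition}

\begin{proof}
Assume that $f \neq 0$.
Since $t = o(\eta(t))$, the inversion formula extends $f$ to an entire function, which is the pointwise limit on $\C$, as $\sigma \to \infty$, of
	\[ f_\sigma(z) = \frac{1}{2\pi} \int_{-\sigma}^\sigma \widehat{f}(\xi) e^{i z \xi} \dd \xi . \]
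The zeros of $f$ are isolated, so we can fix a small $y > 0$ with
	\[ f(iy) \neq 0 \qquad \text{and} \qquad c' := \frac{2}{\pi(1 + y^2)} > c . \]

Let $R \geq 1$ satisfy \eqref{eq:Criterion}, and put $\sigma = c\tau(R)$ and $w(x) = \omega(\min\{|x|, R\})$.
On the real line, $|f - f_\sigma| \leq J_2 e^{-\eta(\sigma)} \leq J_2 e^{-\omega(R)}$, whence
	\begin{equation}
		\label{eq:Truncation}
		|f_\sigma(x)| e^{w(x)} \leq |f(x)| e^{\omega(|x|)} + J_2 , \qquad x \in \R .
	\end{equation}
Since $x^2 + y^2 \leq (1 + y^2) x^2$ for $|x| \geq 1$, we also have $\int_\R w P_y \geq c' y \tau(R)$.
The function $e^{i \sigma z} f_\sigma(z)$ is bounded on the upper half-plane.
Thus \eqref{eq:Poisson}, the concavity of the logarithm, and \eqref{eq:Truncation} give
	\begin{align*}
		\log |f_\sigma(iy)| - \sigma y + c' y \tau(R)
		&\leq \int_\R \log\left( |f_\sigma| e^{w} \right) P_y \dd x \\
		&\leq \log \int_\R |f_\sigma| e^{w} P_y \dd x
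		\leq \log\left( \frac{J_1}{\pi y} + J_2 \right) .
	\end{align*}
In other words, $|f_\sigma(iy)| \leq (J_1/(\pi y) + J_2) \, e^{-(c' - c) y \tau(R)}$.
Let $R \to \infty$ subject to \eqref{eq:Criterion}.
Then $\tau(R)$ and $\sigma$ tend to infinity, and we obtain the contradiction $f(iy) = 0$.
\end{proof}

\subsection{The threshold}

Let $\eta : [0,\infty) \to [0,\infty)$ be nondecreasing.
Call $(a,b)$ \emph{admissible} for $(\omega,\eta)$ if some nonzero $f \in L^2(\R)$ satisfies \eqref{eq:AllCoordinates} with $d = 1$.
Replacing $f$ by $f(\lambda \, \cdot)$ changes $(a,b)$ into $(\lambda a, b/\lambda)$, so admissibility depends only on the product $ab$.

\begin{lemma}
\label{l:Threshold}
Let $\Phi$ be the supremum of $ab$ over all admissible $(a,b)$, with $\sup \emptyset = 0$.
If $\Phi < \infty$, then $(\omega,\eta)$ is an uncertainty pair with threshold $\Phi$.
\end{lemma}

\begin{proof}
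(I) Let $ab > \Phi$ and let $f \in L^2(\R^d)$ satisfy \eqref{eq:OneCoordinate}, say with $j = 1$.
We may assume that $d \geq 2$ and, since $\widehat{f} \in L^1(\R^d)$, that $f$ is given everywhere by the inversion formula.
For each $x' \in \R^{d-1}$, the bounded function $g = f(\cdot, x')$ is then the inverse Fourier transform of
	\[ h(\xi_1) = \frac{1}{(2\pi)^{d-1}} \int_{\R^{d-1}} \widehat{f}(\xi_1, \xi') e^{i \ev{x'}{\xi'}} \dd \xi' . \]
By Fubini's theorem, $h e^{\eta(b|\cdot|)} \in L^1(\R)$, and $g e^{\omega(a|\cdot|)} \in L^1(\R)$ for almost every $x'$.
For such $x'$ we have $g \in L^2(\R)$ and $\widehat{g} = h$, so $g = 0$ because $(a,b)$ is not admissible.
Hence $f = 0$.

(II) Let $ab < \Phi$.
There is an admissible $(a_0,b_0)$ with $a_0 > a$ and $b_0 > b$.
Let $g \neq 0$ be a corresponding function, and put $f(x) = g(x_1) \cdots g(x_d)$.
For fixed $s \in \R$ and large $|t|$ we have $a|t + s| \leq a_0 |t|$.
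Therefore $\omega(a|t + s|) - \omega(a_0|t|)$ is bounded above for $t \in \R$, and so is $\eta(b|t + s|) - \eta(b_0|t|)$.
It follows that all the functions
	\[ x \mapsto e^{i \ev{x}{\zeta}} f(x - v) , \qquad v, \zeta \in \R^d , \]
satisfy \eqref{eq:AllCoordinates}.
Suppose $u \in L^2(\R^d)$ is orthogonal to all of them.
For every $v$, the integrable function $u \, \overline{f(\cdot - v)}$ has zero Fourier transform and so vanishes almost everywhere.
Thus
	\[ \|u\|_{L^2}^2 \|f\|_{L^2}^2 = \iint |u(x) f(x - v)|^2 \dd x \dd v = 0 , \]
that is, $u = 0$.
This proves density.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:Main}]
By Lemma \ref{l:Threshold} and dilation, it is enough to show that $(1,b)$ is admissible for $(\omega,\varpi^*)$ for some $b > 0$, and for no $b > \pi/2$.

If $b > \pi/2$, apply Proposition \ref{p:Uniqueness} with $\eta(t) = \varpi^*(bt)$ and $c = 1/b$.
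Its hypotheses hold by Lemma \ref{l:Weights}$(iii)$ and $(iv)$, so $(1,b)$ is not admissible.

Now take $F$ and $B$ from Theorem \ref{t:Entire}.
The restriction of $F$ to $\R$ is a nonzero element of $L^2(\R)$, and $F e^{\omega(|\cdot|)}$ is integrable.
The bound \eqref{eq:Entire} allows us to move the line of integration, so that, for every $y \in \R$,
	\[ |\widehat{F}(\xi)| = \left| \int_\R F(x + iy) e^{-i(x + iy)\xi} \dd x \right| \lesssim e^{\varpi(B|y|) + y\xi} , \]
with a constant independent of $y$ and $\xi$.
Taking the infimum over $y$ gives $|\widehat{F}(\xi)| \lesssim e^{-\varpi^*(|\xi|/B)}$.
For $b = 1/(2B)$, Lemma \ref{l:Weights}$(iii)$ now shows that $|\widehat{F}(\xi)| e^{\varpi^*(b|\xi|)} \lesssim e^{-b|\xi|}$.
Hence $(1,b)$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:BH}]
The assumptions imply that $\omega$ is quasianalytic and that $\omega^*$ is finite, nonnegative, and nondecreasing, with $t = o(\omega^*(t))$.
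For $b > 0$ and $R \geq 1$, by \eqref{eq:tau},
	\[ \omega^*\left(\frac{b\tau(R)}{2}\right) \geq \frac{b R \tau(R)}{2} - \omega(R) = \frac{b}{2} \left[ \varpi(R) + \omega(R) \right] - \omega(R) . \]
So \eqref{eq:Criterion} holds for $\eta(t) = \omega^*(bt)$ and $c = 1/2$ whenever $b[\varpi(R) + \omega(R)] \geq 4\omega(R)$.
If $b \geq 4$, this is true for all $R$.
By Proposition \ref{p:Uniqueness} and Lemma \ref{l:Threshold}, $(\omega,\omega^*)$ is thus an uncertainty pair.
If $\varpi(t)/\omega(t)$ is unbounded as $t \to \infty$, then for each $b > 0$ it is true for arbitrarily large $R$, and the threshold is $0$.

In the remaining case, $\varpi \leq L\omega + C$ on $[0,\infty)$ for some $L \geq 1$ and $C \geq 0$.
Then $\omega^*(t) \leq [\varpi^*(Lt) + C]/L \leq \varpi^*(Lt) + C$, and Theorem \ref{t:Main} gives $\Phi_{(\omega,\omega^*)} \geq \Phi_{(\omega,\varpi^*)}/L > 0$.
\end{proof}

\end{document}
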